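\documentclass[draftclsnofoot,onecolumn,11pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\be{{\mathbf{e}}}
\def\bff{{\mathbf{f}}}
\def\bg{{\mathbf{g}}}
\def\bh{{\mathbf{h}}}
\def\bw{{\mathbf{w}}}
\def\bx{{\mathbf{x}}}
\def\bI{{\mathbf{I}}}
\def\bbE{{\mathbb{E}}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\Nt{{N_t}}
\def\Bt{{B_{\rm tot}}}
\def\Bd{{B_{k,{\rm (d)}}}}
\def\Bi{{B_{k,{\rm (i)}}}}
\def\Td{{T_{k,{\rm (d)}}}}
\def\Ti{{T_{k,{\rm (i)}}}}
\def\rd{{\rho_{k,{\rm (d)}}}}
\def\ri{{\rho_{k,{\rm (i)}}}}

\begin{document}

\title{\LARGE A Short Proof of the Limited Feedback Sum-Rate Loss Bound for Cooperative Multicell Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooperating base stations learn their desired and interfering channels through quantized feedback, and the quantization costs sum-rate. Bhagavatula and Heath gave an upper bound on the mean of this cost for generalized eigenvector beamforming with random vector quantization, and minimized it to divide the feedback bits between the two channels. Their derivation uses trigonometric estimates followed by small-angle approximations. In this paper, the bound is proved without approximation from two observations: the fed-back channels have the same distribution as the true channels, and the quantization error has uniform phase. One average over that phase controls the desired signal, and another controls the interference. The proof covers every number of feedback bits and every signal-to-noise ratio, and it reduces the residual interference term by a factor of $\Nt-1$ for $\Nt$ transmit antennas. It also extends to the exact sum-rate. The optimal bit partition is then found by completing a square, which corrects a sign in the original formula.
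\end{abstract}

\section{Introduction}\label{sec:Intro}
Base stations that share channel state information (CSI) can steer their beams away from users in neighboring cells. When the CSI arrives over a finite-rate link, each user must describe both its desired and its interfering channel with a fixed number of bits. Bhagavatula and Heath \cite{BH2009} studied this problem for generalized eigenvector beamforming in the Wyner model, using random vector quantization (RVQ). Their main result is an upper bound on the mean loss in sum-rate \cite[Lemma 1, Theorems 2 and 3]{BH2009}, together with the bit partition that minimizes it for two antennas \cite[Theorem 4, Corollary 5]{BH2009}.\footnote{All numbering in, and all remarks on, \cite{BH2009} refer to the arXiv text.}

The statistics of RVQ are well understood. Au-Yeung and Love \cite{AuYeung2007} found the distribution and the mean of the quantization error. Jindal \cite{Jindal2006} wrote the channel direction as a multiple of its codeword plus an isotropic orthogonal error, and used this to bound the rate loss of zero forcing. Two features of zero forcing simplify that analysis. Each beam is independent of the channel it serves, and it is orthogonal to the quantized channels of the other users. The generalized eigenvector beam has neither feature.

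The derivation in \cite{BH2009} meets these two difficulties with the triangle inequality for angles. It expands the resulting sines and cosines, discards the cross terms, and treats the beam as orthogonal to the quantized interfering channel. These steps are approximations, and the leakage estimate that they produce can fail, as shown in Section~\ref{sec:Results}. The same authors later gave a related bound for intercell interference nulling \cite{BH2011}, whose desired-signal part is reused in \cite{Akoum2012}. Bit allocation has also been studied for interference cancellation \cite{Zhang2009} and in the large-system limit \cite{Muharar2012}. We know of no earlier proof of the bound in \cite{BH2009} that is free of approximations.

In this paper, we average over the quantization error instead of bounding its worst case. The error has uniform phase, so on average it cannot lower the logarithm of the desired gain, and it adds only its own power to the leakage. The terms that remain cancel against the full CSI terms, because the fed-back and true channels are equal in distribution. Nothing has to be computed about the distribution of the beam. The contributions are the following.
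\begin{itemize}
\item We prove the two loss bounds of \cite{BH2009} by one short argument. The interference bound is improved when $\Nt>2$, and the same total bound holds for the exact sum-rate.
\item We obtain the optimal bit partition from the sign of one derivative. The formula printed in \cite[Theorem 4]{BH2009} has a sign error and is false as stated, so we prove the corrected formula and give a counterexample to the printed one.
\end{itemize}
Several ingredients are borrowed. The split of the loss into two terms, and the use of equality in distribution for the desired term, are from \cite{BH2009}. The error decomposition is from \cite{Jindal2006}, and the factor $\Nt/(\Nt-1)$ already appears for nulling in \cite{Jindal2006,BH2011}. The logarithmic phase average is the simplest case of Jensen's formula \cite[Ch.~15]{Rudin}. All of these are proved again below. What we add is the use of the phase average on both terms, and the cancellation of the leakage.

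Sections~\ref{sec:SysModel} and \ref{sec:BF} describe the system and the beamformers. Section~\ref{sec:Opt} states the loss bound and the bit partition, Section~\ref{sec:Results} gives numerical examples, and Section~\ref{sec:Conclusion} concludes. The loss bound is proved in Appendices~\ref{app:RVQ} and \ref{app:Main}, its extension in Appendix~\ref{app:Exact}, and the partition in Appendix~\ref{app:Bits}.

\noindent\textbf{Notation:} The transpose, conjugate and Hermitian transpose of $\bx$ are $\bx^T$, $\bx^c$ and $\bx^*$, and its direction is $\tilde{\bx}=\bx/\|\bx\|$. A random unit vector is isotropic in a subspace if it is uniform on the unit sphere of that subspace. We write $\beta(p,q)=\int_0^1u^{p-1}(1-u)^{q-1}du$.

\section{System Model}\label{sec:SysModel}
We adopt the model of \cite{BH2009}. There are $K\ge2$ cells on a line or a circle. Base station $k$ has $\Nt\ge2$ antennas and serves one single-antenna user with a unit-norm beam $\bff_k$. User $k$ hears base station $k$ through $\bh_k$ and base station $k+1$ through $\bg_{k+1}$. All channel entries are independent $\cN_c(0,1)$ variables. The signal-to-interference-plus-noise ratio (SINR) of user $k$ is
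\begin{equation}
\mathsf{SINR}_k=\frac{\rd|\bh_k^T\bff_k|^2}{1+\ri|\bg_{k+1}^T\bff_{k+1}|^2},
\end{equation}
where $\rd>0$ and $\ri\ge0$ are the average received signal-to-noise ratios of the two links. A missing link at the end of a line has $\ri=0$. The exact sum-rate is $\sum_k\log_2(1+\mathsf{SINR}_k)$, and its high SINR form is $\sum_k\log_2\mathsf{SINR}_k$.

\section{Designing Beamforming Vectors With Full and Quantized CSI}\label{sec:BF}
With full CSI, the high SINR sum-rate is maximized by the generalized eigenvector beams
\begin{equation}\label{eqn:GEBF}
\bff_k=\arg\max_{\|\bff\|=1}\frac{|\bh_k^T\bff|^2}{1+\rho_{k-1,{\rm (i)}}|\bg_k^T\bff|^2}.
\end{equation}
To fix the phase, we take $\bff_k$ to be the direction of $(\bI+\rho_{k-1,{\rm (i)}}\bg_k^c\bg_k^T)^{-1}\bh_k^c$.

With limited feedback, user $k$ spends $\Bd$ bits on $\bh_k$ and $\Bi=\Bt-\Bd$ bits on $\bg_{k+1}$. A channel $\bx$ that is given $B$ bits has its own codebook of $2^B$ independent isotropic vectors, independent of all channels and all other codebooks. Its quantization $\hat{\bx}$ is the codeword $\bw$ that maximizes $|\bw^*\tilde{\bx}|$. Channel norms are known at the base stations, so the fed-back version of $\bx$ is
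$$
\bar{\bx}=\|\bx\|\,\hat{\bx}.
$$
The limited feedback beam $\hat{\bff}_k$ is given by \eqref{eqn:GEBF} with $(\bar{\bh}_k,\bar{\bg}_k)$ in place of $(\bh_k,\bg_k)$. Averaged over channels and codebooks, the loss in high SINR sum-rate is $\bbE\{\Delta R_s\}=\sum_k(\Td+\Ti)$, where
\begin{equation}\label{eqn:T}
\Td=\bbE\left\{\log_2\frac{|\tilde{\bh}_k^T\bff_k|^2}{|\tilde{\bh}_k^T\hat{\bff}_k|^2}\right\},\qquad
\Ti=\bbE\left\{\log_2\frac{1+\ri|\bg_{k+1}^T\hat{\bff}_{k+1}|^2}{1+\ri|\bg_{k+1}^T\bff_{k+1}|^2}\right\}.
\end{equation}

\section{Bounding the Mean Loss in Sum-Rate and Optimizing the Feedback Bits}\label{sec:Opt}
We begin with the facts about RVQ that are needed. Put $m=\Nt-1$ and
\begin{equation}
Q(N)=N\beta\left(N,\frac{\Nt}{\Nt-1}\right),\qquad
D(N)=-\sum_{i=0}^{N}\binom{N}{i}(-1)^i\sum_{l=1}^{im}\frac1l .
\end{equation}

\begin{lemma}\label{lem:RVQ}
Let $\bx\sim\cN_c(\mathbf{0},\bI_\Nt)$ be quantized with $N$ codewords. Write
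\begin{equation}\label{eqn:split}
\tilde{\bx}=c\,\hat{\bx}+\sqrt{Z}\,\be,\qquad c=\hat{\bx}^*\tilde{\bx},\qquad Z=1-|c|^2,
\end{equation}
so that $\be$ is a unit vector orthogonal to $\hat{\bx}$.
\begin{enumerate}
\item[(a)] The variables $\|\bx\|$, $\hat{\bx}$ and $c$ are independent, and $\hat{\bx}$ is isotropic. Given all three, $\be$ is isotropic in $\hat{\bx}^\perp$.
\item[(b)] $\bbE\{Z\}=Q(N)$ and $-\bbE\{\ln(1-Z)\}=D(N)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:RVQ}.
\end{IEEEproof}

The main theorem bounds both terms in \eqref{eqn:T}.

\begin{theorem}\label{thm:Main}
For all $\Nt\ge2$, all $\ri\ge0$ and all integers $\Bd,\Bi\ge0$,
\begin{align}
\Td&\le\log_2(e)\,D\big(2^{\Bd}\big),\label{eqn:Td}\\
\Ti&\le\log_2\left(1+\ri\frac{\Nt}{\Nt-1}\,Q\big(2^{\Bi}\big)\right).\label{eqn:Ti}
\end{align}
Consequently, $\bbE\{\Delta R_s\}\le\sum_k\tilde{\Delta}_k$, where $\tilde{\Delta}_k$ is the sum of the two right-hand sides.
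\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:Main}.
\end{IEEEproof}

Inequality \eqref{eqn:Td} is \cite[Theorem 2]{BH2009}. Inequality \eqref{eqn:Ti} implies \cite[Theorem 3]{BH2009}, which has $\Nt$ in place of $\Nt/(\Nt-1)$. The next statement, which is not used elsewhere, removes the high SINR approximation.

\begin{corollary}\label{cor:Exact}
The mean loss in the exact sum-rate $\sum_k\log_2(1+\mathsf{SINR}_k)$ is also at most $\sum_k\tilde{\Delta}_k$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:Exact}.
\end{IEEEproof}

Now let $\Nt=2$. Then $Q(N)=1/(N+1)$, and \eqref{eqn:Dint} below gives $D(N)=1/N$. Hence
\begin{equation}\label{eqn:Delta2}
\tilde{\Delta}_k=\log_2\left(1+\frac{2\ri}{2^{\Bt-\Bd}+1}\right)+2^{-\Bd}\log_2(e),
\end{equation}
which is the function minimized in \cite{BH2009}.

\begin{theorem}\label{thm:Bits}
As a function of the real variable $\Bd\in[0,\Bt]$, the bound \eqref{eqn:Delta2} is strictly decreasing up to
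\begin{equation}\label{eqn:Bopt}
B_{k,{\rm (d)}}^{\rm real}=\Bt-\log_2\max\left\{1,\ \sqrt{\ri 2^{\Bt+1}+(\ri)^2}-1-\ri\right\}
\end{equation}
and strictly increasing after it. In particular, \eqref{eqn:Bopt} is its unique minimizer.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:Bits}.
\end{IEEEproof}

The two monotonicity statements settle the integer problem at once.

\begin{corollary}\label{cor:Int}
Among the integers $\Bd\in[0,\Bt]$, the bound \eqref{eqn:Delta2} is smallest at $\lfloor B_{k,{\rm (d)}}^{\rm real}\rfloor$ or at $\lceil B_{k,{\rm (d)}}^{\rm real}\rceil$.
\end{corollary}

\section{Numerical Results}\label{sec:Results}
Three examples with $\Nt=2$ explain where we depart from \cite{BH2009}. Each can be checked by hand.

\subsection{Leakage}
The derivation in \cite[Appendix C]{BH2009} drops the full CSI leakage from \eqref{eqn:T} and then uses $\bbE\{|\tilde{\bg}^T\hat{\bff}|^2\}\le Q(N)$. As the interference power tends to zero, $\hat{\bff}$ tends to $\hat{\bh}^c$, which is independent of $\bg$. The left side therefore tends to $1/2$, while the right side is $1/(N+1)$. The estimate thus fails for weak interference whenever $N\ge2$. This is why Appendix~\ref{app:Main} keeps the full CSI leakage and cancels it.

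\subsection{Bit Partition}
The formula in \cite[Theorem 4]{BH2009} adds $1+\ri$ to the square root in \eqref{eqn:Bopt} instead of subtracting it. Take $\Bt=3$ and $\ri=2/3$, so that the square root equals $10/3$. The printed formula gives $3-\log_25\approx0.68$, which rounds to $0$ or $1$. The minimizer is $3-\log_2(5/3)\approx2.26$, and by Theorem~\ref{thm:Bits}, $\Bd=2$ is strictly better than both. In other cases the two formulas lead to the same integer. For $\Bt=8$ and $\ri=10$, \eqref{eqn:Bopt} gives about $2.06$, and the best partition is $(\Bd,\Bi)=(2,6)$, as reported in \cite{BH2009}.

\subsection{Convexity}
The proof in \cite[Appendix D]{BH2009} rests on the convexity of \eqref{eqn:Delta2} in $\Bd$, which does not hold in general. For $\Bt=8$ and $\ri=10$, the second difference of $\tilde{\Delta}_k\ln2$ over $\Bd=6,7,8$ is $\ln(495/529)+1/256<0$. Theorem~\ref{thm:Bits} and Corollary~\ref{cor:Int} do not need convexity.

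\section{Conclusion}\label{sec:Conclusion}
The sum-rate loss bound of Bhagavatula and Heath was derived from two averages over the phase of the quantization error, after replacing the true channels by their identically distributed fed-back versions. No angle estimates or large-codebook assumptions were required. The argument gave a smaller interference term for more than two antennas and carried over to the exact sum-rate. For two antennas, completing a square gave the corrected bit partition.

\appendices

\section{Proof of Lemma~\ref{lem:RVQ}}\label{app:RVQ}
Suppose first that $N=1$, so that $\hat{\bx}$ is isotropic and independent of $\bx$. In an orthonormal basis that starts with $\hat{\bx}$, the coordinates of $\bx$ are independent $\cN_c(0,1)$ variables, independent of $\hat{\bx}$. This gives (a). It also shows that $Z$ is the share of the last $m$ terms in a sum of $m+1$ independent unit exponentials. Thus $Z$ has the beta distribution with parameters $(m,1)$, that is, $Z^m$ is uniform on $[0,1]$.

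For general $N$, a codeword with error $Z$ is selected exactly when the other $N-1$ errors are larger, which has conditional probability $(1-Z^m)^{N-1}$. The law of $(\bx,\hat{\bx})$ is therefore the law for $N=1$ weighted by $N(1-Z^m)^{N-1}$. The weight depends only on $c$, so (a) still holds, and $Z^m$ has density $N(1-u)^{N-1}$. Hence
$$
\bbE\{Z\}=\int_0^1u^{1/m}N(1-u)^{N-1}du=Q(N).
$$
Moreover, $\Pr(Z>t)=(1-t^m)^N$, and so
\begin{equation}\label{eqn:Dint}
-\bbE\{\ln(1-Z)\}=\int_0^1\frac{(1-t^m)^N}{1-t}\,dt
=\sum_{i=0}^N\binom{N}{i}(-1)^i\int_0^1\frac{t^{im}-1}{1-t}\,dt=D(N).
\end{equation}
The second equality uses $\sum_i\binom{N}{i}(-1)^i=0$, and the third uses $(1-t^{n})/(1-t)=\sum_{l=1}^{n}t^{l-1}$.

\section{Proof of Theorem~\ref{thm:Main}}\label{app:Main}
Let $a$ be a complex constant and let $b$ be a bounded random variable whose law is unchanged by phase rotations. Then
\begin{equation}\label{eqn:avg}
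\bbE\{\ln|a+b|^2\}\ge\ln|a|^2,\qquad \bbE\{|a+b|^2\}=|a|^2+\bbE\{|b|^2\}.
\end{equation}
The equality holds because $\bbE\{b\}=0$. For the inequality, fix $|b|$ and factor the larger of $a$ and $b$ out of $a+b$. What remains is $\ln|1+z|=-{\rm Re}\sum_{n\ge1}(-z)^n/n$, with $z$ uniform on a circle about $0$ of radius at most one. The series converges in mean square and each term has mean zero. So the phase average of $\ln|a+b|$ is $\ln\max(|a|,|b|)\ge\ln|a|$.

Each term in \eqref{eqn:T} involves a single base station. Fix it, and write $\bh,\bg,\bff,\hat{\bff},\rho$ for its channels, its beams and the interference parameter in \eqref{eqn:GEBF}. By Lemma~\ref{lem:RVQ}(a), $(\bar{\bh},\bar{\bg})$ has the law of $(\bh,\bg)$, so $(\bar{\bh},\bar{\bg},\hat{\bff})$ has the law of $(\bh,\bg,\bff)$. The full CSI terms in \eqref{eqn:T} may therefore be replaced by their fed-back versions:\footnote{The replaced terms have finite means, since $\bbE\{\log_2(1+\rho\|\bg\|^2)\}<\infty$ and $1\ge|\tilde{\bh}^T\bff|^2\ge1/(1+\rho\|\bg\|^2)$. The last inequality follows by comparing $\bff$ with $\tilde{\bh}^c$ in \eqref{eqn:GEBF}.}
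\begin{equation}\label{eqn:swap}
\Td=\bbE\left\{\log_2\frac{|\hat{\bh}^T\hat{\bff}|^2}{|\tilde{\bh}^T\hat{\bff}|^2}\right\},\qquad
\Ti=\bbE\{\log_2Y\},\quad Y=\frac{1+\rho|\bg^T\hat{\bff}|^2}{1+\rho|\bar{\bg}^T\hat{\bff}|^2}.
\end{equation}

Condition on the collection $\cG$ of the variables $(\|\bx\|,\hat{\bx},c)$ for $\bx=\bh$ and $\bx=\bg$. This fixes $\hat{\bff}$. For either channel, \eqref{eqn:split} gives
\begin{equation}\label{eqn:ab}
\tilde{\bx}^T\hat{\bff}=a+b,\qquad a=c\,\hat{\bx}^T\hat{\bff},\qquad b=\sqrt{Z}\,\be^T\hat{\bff}.
\end{equation}
Here $a$ is fixed, and $\be$ is isotropic in a subspace of dimension $m$. So the law of $b$ is phase invariant, and $\bbE\{|b|^2\mid\cG\}\le Z/m$.

For $\bx=\bh$, the first part of \eqref{eqn:avg} gives
$$
\bbE\{\log_2|\tilde{\bh}^T\hat{\bff}|^2\mid\cG\}\ge\log_2|\hat{\bh}^T\hat{\bff}|^2+\log_2(1-Z).
$$
Hence $\Td\le-\bbE\{\log_2(1-Z)\}$, which is \eqref{eqn:Td} by Lemma~\ref{lem:RVQ}(b).

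For $\bx=\bg$, the second part of \eqref{eqn:avg} gives $\bbE\{|\bg^T\hat{\bff}|^2\mid\cG\}\le|\bar{\bg}^T\hat{\bff}|^2+\|\bg\|^2Z/m$. The denominator of $Y$ is fixed and at least one, so
\begin{equation}\label{eqn:Y}
\bbE\{Y\mid\cG\}\le1+\rho\|\bg\|^2Z/m.
\end{equation}
Since $\|\bg\|$ and $Z$ are independent, $\bbE\{Y\}\le1+\rho\Nt Q(2^{\Bi})/m$. Concavity of the logarithm gives $\Ti\le\log_2\bbE\{Y\}$, which proves \eqref{eqn:Ti}.

\section{Proof of Corollary~\ref{cor:Exact}}\label{app:Exact}
For $\kappa>0$, the Cauchy--Schwarz inequality gives $(\kappa+|a+b|^2)(\kappa+|a|^2)\ge\big|\kappa+|a|^2+a^cb\big|^2$. Taking logarithms and applying \eqref{eqn:avg} to the right side, we get
\begin{equation}\label{eqn:kappa}
\bbE\{\ln(\kappa+|a+b|^2)\}\ge\ln(\kappa+|a|^2).
\end{equation}
Let $S=\rd|\bh_k^T\hat{\bff}_k|^2$ and $J=1+\ri|\bg_{k+1}^T\hat{\bff}_{k+1}|^2$. Define $\bar{S}$ and $\bar{J}$ in the same way from $\bar{\bh}_k$ and $\bar{\bg}_{k+1}$. Let $Z_h$ and $Z_g$ be the errors of these two channels, and put $\epsilon=\ri\|\bg_{k+1}\|^2Z_g/m$. Condition on the collections $\cG$ of both base stations. Then $\bar{S}$ and $\bar{J}$ are fixed, $S$ and $J$ are independent, and the conditional mean of $J$ is at most $(1+\epsilon)\bar{J}$ by \eqref{eqn:Y}. With all expectations conditional,
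\begin{align*}
\bbE\{\ln(1+S/J)\}&\ge\bbE\{\ln(1+(1-Z_h)\bar{S}/J)\}\\
&\ge\ln\left(1+\frac{(1-Z_h)\bar{S}}{(1+\epsilon)\bar{J}}\right)
\ge\ln(1+\bar{S}/\bar{J})+\ln\frac{1-Z_h}{1+\epsilon}.
\end{align*}
The first step is \eqref{eqn:kappa} applied to a multiple of \eqref{eqn:ab}, with $\kappa=J$. The second holds because $\ln(1+s/y)$ is convex and nonincreasing in $y>0$ for $s\ge0$. The third uses $(1-Z_h)/(1+\epsilon)\le1$. Now remove the conditioning. The ratio $\bar{S}/\bar{J}$ has the law of the full CSI SINR, and $\bbE\{\ln(1+\epsilon)\}\le\ln(1+\bbE\{\epsilon\})$. By Lemma~\ref{lem:RVQ}, user $k$ therefore loses at most $\tilde{\Delta}_k$ bits on average.

\section{Proof of Theorem~\ref{thm:Bits}}\label{app:Bits}
Put $\rho=\ri$, $M=2^{\Bt}$ and $x=2^{\Bt-\Bd}\in[1,M]$. Then $\tilde{\Delta}_k\ln2=\ln(x+1+2\rho)-\ln(x+1)+x/M$, and its derivative in $x$ is
$$
\frac1M-\frac{2\rho}{(x+1)(x+1+2\rho)}=\frac{(x+1+\rho)^2-(\rho^2+2\rho M)}{M(x+1)(x+1+2\rho)}.
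$$
This has the sign of $x-x_0$, where $x_0=\sqrt{\rho^2+2\rho M}-1-\rho\le M-1$. So on $[1,M]$ the bound strictly decreases up to $x=\max\{1,x_0\}$ and strictly increases after it. Substituting $\Bd=\Bt-\log_2x$ completes the proof.

\end{document}
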